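\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{The Sharp Khinchin Inequality\\ for Rademacher Chaos of Order Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $Q=\sum_{i<j}a_{ij}\eps_i\eps_j$, where the $\eps_i$ are independent random signs and the real coefficients satisfy $\sum_{i<j}a_{ij}^2=1$. The scalar case of a conjecture of Pe\l czy\'nski asserts that $\E|Q|\ge 1/2$. The best previous bound was $1/e$, proved by Ivanisvili and Tkocz. We prove that $\E|Q|\ge1/2$ and determine all cases of equality. The corresponding sharp inequality follows for coefficients in a Hilbert space or in $L_1$.
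\end{abstract}

\section{Introduction}

\subsection{Background}

Let $\eps_1,\dots,\eps_n$ be independent and uniform on $\{-1,1\}$. Answering a question of Littlewood, Szarek~\cite{Sz} proved in 1976 that
\begin{equation}\label{eq:szarek}
\E\Big|\sum_i a_i\eps_i\Big|\ \ge\ \frac1{\sqrt2}\Big(\sum_i a_i^2\Big)^{1/2}.
\end{equation}
A nonzero sum attains equality exactly when it has two nonzero coefficients, of the same absolute value. Other proofs were found by Haagerup~\cite{Ha}, Tomaszewski~\cite{To} and recently Tang and Tkocz~\cite{TT}. Lata\l a and Oleszkiewicz~\cite{LO} showed that the same comparison of the first two moments holds in every normed space.

The next case is that of a \emph{Rademacher chaos of order two}, $Q=\sum_{i<j}a_{ij}\eps_i\eps_j$. Pe\l czy\'nski conjectured that
\begin{equation}\label{eq:pel}
\|Q\|_2\le 2\|Q\|_1,
\end{equation}
even for coefficients in an arbitrary normed space; see \cite{Ol,IT}. The product $(\eps_1+\eps_2)(\eps_3+\eps_4)$ shows that no smaller constant is possible. For bilinear forms in two independent sets of signs, \eqref{eq:pel} follows by applying the linear inequality twice. For general $Q$ it has remained open even with real coefficients \cite{Ve,IT,IX}. In that setting real hypercontractivity gives the constant $e^2$ (see \cite[Theorem~9.22]{OD}), Veraar~\cite{Ve} obtained $\sqrt{15}$, and Ivanisvili and Tkocz~\cite{IT} reached $e$ through complex hypercontractivity.

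One reason for the interest in \eqref{eq:pel} comes from tail bounds. For $X=\sum_i v_i\eps_i$ with $v_i\in\R^d$, the variable $|X|^2-\E|X|^2$ is a chaos of order two. Following Dvo\v{r}\'ak and Klein~\cite{DK}, put
\[
T_d=\inf_X\Pr\big[|X|^2\le\E|X|^2\big],\qquad O_d=\inf_X\Pr\big[|X|^2\ge\E|X|^2\big].
\]
Keller and Klein~\cite{KK} proved Tomaszewski's conjecture $T_1=1/2$. Dvo\v{r}\'ak and Klein showed $O_1\ge3/16$, and Hollom and Portier~\cite{HP} then proved $O_1=7/32$. Bounds valid in all dimensions were asked for by Ben-Tal, Nemirovski and Roos~\cite{BNR}. The bound $0.035$ in \cite{DK} is deduced from the constant $e$, and Veraar pointed out that \eqref{eq:pel} would give more than $1/15$.

\subsection{Our results}

We prove \eqref{eq:pel} for real coefficients.

\begin{theorem}\label{thm:main}
Every real Rademacher chaos $Q=\sum_{i<j}a_{ij}\eps_i\eps_j$ satisfies
\[
\E|Q|\ \ge\ \frac12\Big(\sum_{i<j}a_{ij}^2\Big)^{1/2}.
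\]
\end{theorem}

This is a special case of the next statement, which allows lower order terms and lists the extremizers.

\begin{theorem}\label{thm:var}
Every real polynomial $f$ of degree at most two in $\eps_1,\dots,\eps_n$ satisfies
\[
\E|f|\ \ge\ \frac12\sqrt{\Var(f)}.
\]
A nonzero $f$ attains equality if and only if it is a multiple of $(\xi_1\pm\xi_2)(\xi_3\pm\xi_4)$, where $\xi_1,\dots,\xi_4$ are distinct members of $\{1,\eps_1,\dots,\eps_n\}$.
\end{theorem}

Standard arguments then give sharp constants for other exponents and for many spaces of coefficients. For vector coefficients we write $\|Q\|_p=(\E\|Q\|^p)^{1/p}$.

\begin{theorem}\label{thm:vector}
Let $Q$ be a Rademacher chaos of order two with coefficients in a normed space that embeds isometrically in $L_1$, for example $\mathbb C$, a Hilbert space, or $L_r$ with $1\le r\le2$. If $0<p\le1$ and $p\le q\le2$, then
\[
\|Q\|_q\le 4^{1/p-1/q}\|Q\|_p,
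\]
and the constant is optimal.
\end{theorem}

We do not settle \eqref{eq:pel} for arbitrary normed spaces. There we obtain the constant $3.7$ (Proposition~\ref{prop:normed}).

Finally, we record the consequence anticipated by Veraar, together with an example in the opposite direction.

\begin{theorem}\label{thm:dim}
For every $d$ we have $T_d,O_d\ge(2-\sqrt3)/4>1/15$. For $d\ge8$ we have $T_d,O_d\le47/256$.
\end{theorem}

The example gives a negative answer to the question in \cite{DK} of whether $O_d=7/32$ for all $d$. It also goes below the upper bound $3/16$ for $T_d$ found there.

\subsection{Overview of techniques}

We argue by induction on $n$. Take a hypothetical counterexample $f$ of variance $1$, let $A$ be its symmetric matrix of quadratic coefficients, and consider the correlations
\[
s_{ij}=2\big|\E[\,|f|\,\eps_i\eps_j]\big|.
\]
We estimate them from both sides.

The lower bound comes from the spectral argument of Lata\l a and Oleszkiewicz~\cite{LO}. For a linear form, that argument proves \eqref{eq:szarek} outright. For a quadratic form it leaves the second Fourier level of $|f|$ uncontrolled, and shows only that $\sum_{i\ne j}s_{ij}^2\ge4$.

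The upper bound comes from conditioning on $\eps_j=\pm\eps_i$, which removes a variable. Merging coefficients is already part of the proofs of \eqref{eq:szarek} in \cite{Sz,To}; we use it to bound the Fourier coefficients of $|f|$. If $s_{ij}$ is large, then one of the two conditioned polynomials has a small first moment. By induction its variance is small as well, and this variance is an explicit function of $A$. Summing over all pairs bounds $\sum_{i\neq j}s_{ij}^2$ in terms of $\tr A^4$.

The two bounds are compatible only if a single eigenvalue carries more than $85\%$ of $\tr A^2$. Then $f$ is close, up to sign and an additive constant, to the square of a linear form. We finish by testing $f$ against an explicit trigonometric polynomial. No computer calculation is needed.

\subsection{Difficult cases}

Three examples explain the shape of the proof.
\begin{itemize}
\item The extremizer $(\eps_1+\eps_2)(\eps_3+\eps_4)$ leaves no room for loss. Inequality \eqref{eq:szarek}, applied before and after a merge, disposes of its neighbourhood.
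\item Putting $\eps_4=\eps_1$ in the extremizer gives $1+\eps_1\eps_2+\eps_1\eps_3+\eps_2\eps_3$. So merging moves variance into a constant term, and the induction has to be run for Theorem~\ref{thm:var}.
\item For the normalized chaos proportional to $\sum_{i<j}\eps_i\eps_j$, we have $\tr A^4\to4$. The two bounds above do not exclude it, although its first moment tends to $0.68\ldots$\,. This is why the test function is required.
\end{itemize}

\subsection{Organization}

Section~\ref{sec:def} fixes notation and Section~\ref{sec:tools} collects four tools. The main inequality is proved in Section~\ref{sec:proof}. The equality cases and Theorem~\ref{thm:vector} follow in Section~\ref{sec:eq}. Section~\ref{sec:normed} treats general normed spaces, Section~\ref{sec:dim} proves Theorem~\ref{thm:dim}, and Section~\ref{sec:concl} lists open questions.

\section{Background and definitions}\label{sec:def}

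By a \emph{quadratic} we mean a function
\[
f=c+\sum_{i<j}a_{ij}\eps_i\eps_j=c+\tfrac12\eps^{T}A\eps,
\]
where $c\in\R$ and $A=(a_{ij})$ is a real symmetric matrix with zero diagonal.

It suffices to prove Theorem~\ref{thm:var} for quadratics. Indeed, given any polynomial of degree at most two, introduce a new sign $\eps_0$ and replace each $\eps_i$ by $\eps_0\eps_i$. The result is a quadratic with the same distribution, and setting $\eps_0=1$ recovers the original polynomial.

The \emph{influence} of the $i$th sign is $I_i=\sum_ja_{ij}^2=(A^2)_{ii}$. Thus
\[
\E f=c,\qquad \tr A^2=\sum_iI_i=2\Var(f).
\]

For a function $g$ on $\{-1,1\}^n$, write $\widehat g(S)=\E[g\prod_{i\in S}\eps_i]$, and let $g^{(i)}$ be $g$ with the $i$th sign reversed. The operator $Lg=\frac12\sum_i(g-g^{(i)})$ is self-adjoint and multiplies $\widehat g(S)$ by $|S|$. For real $g$,
\begin{equation}\label{eq:energy}
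\E[g\,Lg]=\sum_S|S|\,\widehat g(S)^2=\frac14\sum_i\E\big(g-g^{(i)}\big)^2 .
\end{equation}
We call $g$ \emph{even} if $g(-\eps)=g(\eps)$. In that case $\widehat g(S)=0$ whenever $|S|$ is odd.

\section{Tools}\label{sec:tools}

\subsection{A single sign}

\begin{observation}\label{obs:row}
Every quadratic satisfies $\E|f|\ge\sqrt{I_i/2}$ for all $i$.
\end{observation}

\begin{proof}
Write $f=\eps_i\ell+g$, where $\ell=\sum_ja_{ij}\eps_j$ and $g$ do not depend on $\eps_i$. Averaging over $\eps_i$ gives $\E|f|=\E\max(|\ell|,|g|)\ge\E|\ell|$. Now apply \eqref{eq:szarek}.
\end{proof}

\subsection{The second Fourier level of $|f|$}

If $w$ is a real even function, then Parseval's identity and \eqref{eq:energy} give
\begin{equation}\label{eq:gap}
4\E w^2-\E[w\,Lw]=\sum_S(4-|S|)\,\widehat w(S)^2\le 4(\E w)^2+\sum_{i\ne j}\widehat w(\{i,j\})^2 .
\end{equation}
Here and below, sums over $i\ne j$ run over ordered pairs. The following is the argument of \cite{LO}, applied in degree two.

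\begin{lemma}\label{lem:level}
Let $f$ be a quadratic with $\Var(f)=1$ and $\E|f|\le1/2$, and put $s_{ij}=2\big|\E[\,|f|\,\eps_i\eps_j]\big|$. Then
\[
\sum_{i\ne j}s_{ij}^2\ge4+16c^2 .
\]
\end{lemma}

\begin{proof}
The function $w=|f|$ is even and $\E w^2=1+c^2$. Since $|w-w^{(i)}|\le|f-f^{(i)}|$, equation \eqref{eq:energy} gives $\E[w\,Lw]\le\E[f\,Lf]=2$. Hence \eqref{eq:gap} yields $2+4c^2\le1+\frac14\sum_{i\ne j}s_{ij}^2$.
\end{proof}

\subsection{Merging two signs}

Fix $i\ne j$. For $\eta\in\{-1,1\}$, let $f^\eta$ be the quadratic in $n-1$ signs obtained from $f$ by the substitution $\eps_j=\eta\eps_i$.

\begin{observation}\label{obs:merge}
The constant term of $f^\eta$ is $c+\eta a_{ij}$, and the influence of $\eps_i$ in $f^\eta$ is
\[
I_i+I_j-2a_{ij}^2+2\eta(A^2)_{ij}.
\]
Moreover,
\[
\Var(f^\eta)=\Var(f)-a_{ij}^2+2\eta(A^2)_{ij},\qquad
\E|f^\eta|=\E|f|+\eta\,\E[\,|f|\,\eps_i\eps_j].
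\]
\end{observation}

\begin{proof}
The term $a_{ij}\eps_i\eps_j$ becomes a constant. For $l\ne i,j$, the coefficient of $\eps_i\eps_l$ becomes $a_{il}+\eta a_{jl}$. Terms containing neither $\eps_i$ nor $\eps_j$ are unchanged. Since $(A^2)_{ij}=\sum_{l\ne i,j}a_{il}a_{jl}$, this gives the first three formulas. The last one holds because conditioning on $\eps_j=\eta\eps_i$ produces the density $1+\eta\eps_i\eps_j$.
\end{proof}

\subsection{A trigonometric test function}

\begin{lemma}\label{lem:test}
Let $f$ be a quadratic, let $\lambda$ be the operator norm of $A$, and suppose that $Av=\lambda v$ for a unit vector $v$ with $v_j^2\le1/4$ for all $j$. Put
\[
P=\prod_j(1+2v_j^2)^{-1/2}.
\]
Then $P\ge1/e$, and
\[
49\,\E|f|\ \ge\ 48P(\lambda-|c|)+15|c|+16e^{-4}(4\lambda-|c|).
\]
\end{lemma}

\begin{proof}
Write $x_j=2v_j^2$, so that $0\le x_j\le1/2$ and $\sum_jx_j=2$. The bound $P\ge1/e$ follows from $1+x\le e^x$.

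For angles $|\alpha_j|<\pi/2$ and $u_j=\tan\alpha_j$, we have $e^{\mathrm i\alpha_j\eps_j}=(1+\mathrm iu_j\eps_j)\cos\alpha_j$. Multiplying these factors and integrating against $f$ gives
\begin{equation}\label{eq:cos}
\E\Big[f\cos\sum_j\alpha_j\eps_j\Big]=\Big(c-\tfrac12u^TAu\Big)\prod_j\cos\alpha_j .
\end{equation}
Let $\theta_j=\arctan(\sqrt2v_j)$, so that $|\theta_j|<\pi/4$, and let $\Theta=\sum_j\theta_j\eps_j$. Applying \eqref{eq:cos} to $\theta_j$ and to $2\theta_j$, we get
\begin{equation}\label{eq:harm}
-\E[f\cos\Theta]=P(\lambda-c),\qquad -\E[f\cos2\Theta]=P_2\,(4z^TAz-c),
\end{equation}
where
\[
z_j=\frac{v_j}{1-x_j},\qquad P_2=\prod_j\frac{1-x_j}{1+x_j}.
\]

We estimate the second expression. Put $Y_j=1/(1-x_j)\in[1,2]$ and $\mu=\langle z,v\rangle=\sum_jv_j^2Y_j$. Since $Y_j^2\le3Y_j-2$, we have $|z|^2\le3\mu-2$. Splitting $z$ into $\mu v$ and a vector orthogonal to $v$ gives
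\[
z^TAz\ \ge\ \lambda\mu^2-\lambda(|z|^2-\mu^2)\ \ge\ \lambda(2\mu^2-3\mu+2)\ \ge\ \lambda\mu .
\]
By $Y_j\ge e^{x_j}$ and Jensen's inequality, $\mu\ge\exp(\frac12\sum_jx_j^2)$. For $0\le x\le1/2$, the power series of the logarithm gives
\[
2x\le\log\frac{1+x}{1-x}\le2x+\frac{2x^3}{3(1-x^2)}\le2x+\frac{x^2}2 .
\]
Therefore $P_2\le e^{-4}\le\mu P_2$, and so
\begin{equation}\label{eq:second}
-\E[f\cos2\Theta]\ge e^{-4}(4\lambda-|c|).
\end{equation}

Finally, the function
\[
\phi=49-2(4\cos\Theta+3)^2=15-48\cos\Theta-16\cos2\Theta
\]
takes values in $[-49,49]$. By \eqref{eq:harm} and \eqref{eq:second},
\[
49\,\E|f|\ge\E[f\phi]\ge48P\lambda-(48P-15)c+16e^{-4}(4\lambda-|c|).
\]
As $48P>15$, we may replace $c$ by $|c|$.
\end{proof}

\section{Proof of $\E|f|\ge\frac12\sqrt{\Var(f)}$}\label{sec:proof}

We prove the inequality for quadratics by induction on $n$. It is trivial for constant $f$, and in particular for $n=1$. So let $f$ be a quadratic in $n\ge2$ signs with $\Var(f)=1$, and assume the inequality for quadratics in $n-1$ signs.

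\subsection{Case $I_i\ge1/2$ for some $i$}

Observation~\ref{obs:row} gives $\E|f|\ge1/2$.

\subsection{Case $I_i<1/2$ for all $i$}\label{sec:small}

Here we prove the strict inequality $\E|f|>1/2$. Suppose instead that $\E|f|\le1/2$. Write $t=|c|$ and define $s_{ij}$ as in Lemma~\ref{lem:level}. Then $t\le1/2$ and $0\le s_{ij}\le1$. Call a pair $i\ne j$ \emph{heavy} if $s_{ij}>1/3$, and \emph{light} otherwise.

For $i\neq j$ set
\[
\tau_{ij}=\big((A^2)_{ij}\big)^2+a_{ij}^2\,\frac{I_i+I_j}2 .
\]
Since $\sum_{i\ne j}a_{ij}^2I_i=\sum_iI_i^2$, we have
\begin{equation}\label{eq:trace}
\sum_{i\ne j}\tau_{ij}=\tr A^4 .
\end{equation}
The next lemma is the only place where the induction hypothesis is used.

\begin{lemma}\label{lem:pair}
Every light pair satisfies $\tau_{ij}\ge\frac79s_{ij}^2$. Every heavy pair satisfies $I_i+I_j>2/3$ and
\[
\tau_{ij}\ge\frac79s_{ij}^2-\frac56\,t(1+3t)\,a_{ij}^2 .
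\]
\end{lemma}

\begin{proof}
Abbreviate
\[
s=s_{ij},\qquad y=a_{ij}^2,\qquad r=|(A^2)_{ij}|,\qquad h=\frac{I_i+I_j}2<\frac12 .
\]
By Observation~\ref{obs:merge}, both merged quadratics satisfy $\E|f^\eta|\le(1+s)/2$, and one of them satisfies $\E|f^\eta|\le(1-s)/2$. We extract four inequalities.

The influence of $\eps_i$ in $f^\eta$ is nonnegative for both values of $\eta$, so
\begin{equation}\label{eq:a}
h\ge r+y .
\end{equation}
For one value of $\eta$ this influence equals $2h-2y+2r\ge4r$. Observation~\ref{obs:row} then gives $\sqrt{2r}\le(1+s)/2$, that is,
\begin{equation}\label{eq:b}
r\le(1+s)^2/8 .
\end{equation}
Now choose $\eta$ with $\E|f^\eta|\le(1-s)/2$. By induction, $1-y-2r\le\Var(f^\eta)\le(1-s)^2$, whence
\begin{equation}\label{eq:c}
2r+y\ge2s-s^2 .
\end{equation}
For the same $\eta$ we have $|c+\eta a_{ij}|=|\E f^\eta|\le(1-s)/2$, whence
\begin{equation}\label{eq:d}
t\ge\sqrt y-(1-s)/2 .
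\end{equation}

From \eqref{eq:a}--\eqref{eq:c} we obtain
\begin{equation}\label{eq:yh}
y\ge y_0:=\frac{(5s-1)(1-s)}4,\qquad h\ge(2r+y)-r\ge\frac{14s-9s^2-1}8,
\end{equation}
and also
\begin{equation}\label{eq:tau}
\tau_{ij}=r^2+yh\ge\Big(r+\frac y2\Big)^2+\frac34y^2\ge s^2\Big(1-\frac s2\Big)^2+\frac34y^2 .
\end{equation}

\emph{Light pairs.} If $s\le1/5$, then \eqref{eq:tau} gives $\tau_{ij}\ge0.81s^2$, which is enough. If $1/5\le s\le1/3$, then $y\ge y_0\ge0$, and we use the identity
\[
576\Big[s^2\Big(1-\frac s2\Big)^2+\frac34y_0^2-\frac79s^2\Big]=(1-3s)\big(27-243s+641s^2-273s^3\big).
\]
The last factor is at least $27-243s+550s^2$. This is positive, because $243^2=59049<59400=4\cdot27\cdot550$.

\emph{Heavy pairs.} The lower bound for $h$ in \eqref{eq:yh} is concave in $s$. It equals $1/3$ at $s=1/3$, and $1/2$ at both $s=5/9$ and $s=1$. Since $h<1/2$, we conclude that $1/3<s<5/9$ and $h>1/3$. On this interval
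\[
y_0-\frac s3=\frac{(3s-1)(3-5s)}{12}\ge0,\qquad
y_0-\Big(\frac{1+3s}6\Big)^2=\frac{(3s-1)(5-9s)}{18}\ge0 .
\]
The first inequality gives $y\ge s/3$. The second, with \eqref{eq:d}, gives $t\ge s-1/3$. By convexity,
\[
\Big(1-\frac s2\Big)^2\ge\frac{25}{36}-\frac56\Big(s-\frac13\Big)\ge\frac{25}{36}-\frac56t .
\]
Hence \eqref{eq:tau} yields
\[
\tau_{ij}\ge\Big(\frac{25}{36}-\frac56t+\frac1{12}\Big)s^2=\frac79s^2-\frac56ts^2 .
\]
It remains to note that $s^2\le3sy\le(1+3t)y$.
\end{proof}

\subsubsection{The largest eigenvalue}

Let $\lambda$ be the operator norm of $A$. After replacing $f$ by $-f$ if necessary, there is a unit vector $v$ with $Av=\lambda v$.

\begin{claim}\label{cl:eig}
We have $\lambda^2>1.712$ and
\begin{equation}\label{eq:heavy}
(\lambda^2-1)^2\ge\frac59-\frac56t+\frac{67}{18}t^2 .
\end{equation}
If all pairs are light, then
\begin{equation}\label{eq:light}
(\lambda^2-1)^2\ge\frac59+\frac{56}9t^2 .
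\end{equation}
\end{claim}

\begin{proof}
Sum Lemma~\ref{lem:pair} over all pairs. By \eqref{eq:trace}, Lemma~\ref{lem:level} and $\sum_{i\ne j}a_{ij}^2=2$,
\[
\tr A^4\ge\frac79(4+16t^2)-\frac53t(1+3t)=2+2\Big(\frac59-\frac56t+\frac{67}{18}t^2\Big).
\]
If all pairs are light, the term $\frac53t(1+3t)$ can be omitted. On the other hand, the squared eigenvalues of $A$ sum to $2$, so
\[
\tr A^4\le\lambda^4+(2-\lambda^2)^2=2+2(\lambda^2-1)^2 .
\]
This proves \eqref{eq:heavy} and \eqref{eq:light}. The right side of \eqref{eq:heavy} is at least $\frac59-\frac{25}{536}>0.508>0.712^2$. Also $2<\tr A^4\le2\lambda^2$, so $\lambda^2>1$. Therefore $\lambda^2>1.712$.
\end{proof}

Since $A$ has zero diagonal, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:coord}
\lambda^2v_l^2=\Big(\sum_{j\ne l}a_{lj}v_j\Big)^2\le I_l(1-v_l^2)\qquad\text{for every } l.
\end{equation}
As $I_l<1/2$ and $\lambda^2>3/2$, this forces $v_l^2<1/4$. Thus Lemma~\ref{lem:test} applies. Using $\E|f|\le1/2$, $\lambda>t$ and $16e^{-4}>0.29$, we get
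\begin{equation}\label{eq:final}
24.5\ \ge\ 48P(\lambda-t)+15t+0.29(4\lambda-t).
\end{equation}
We show that this upper bound on $\lambda$ contradicts Claim~\ref{cl:eig}.

\subsubsection{Subcase: all pairs are light}

We have $48P\ge48/e>17.65$, so \eqref{eq:final} gives $24.5\ge18.81\lambda-2.94t$. Hence $\lambda\le1.31+0.16t$. As $t\le1/2$, it follows that
\[
0<\lambda^2-1\le0.72+0.44t .
\]
Squaring and comparing with \eqref{eq:light}, we obtain
\[
0.037-0.64t+6t^2\le0 .
\]
This is impossible, since $0.64^2<4\cdot0.037\cdot6$.

\subsubsection{Subcase: some pair is heavy}

Let $i,j$ be a heavy pair and put $\rho=v_i^2+v_j^2$. Summing \eqref{eq:coord} over $l\ne i,j$ and using Lemma~\ref{lem:pair}, we find
\[
\lambda^2(1-\rho)\le2-I_i-I_j<\frac43 .
\]
Since $\lambda^2>1.712$, this gives $\rho>0.22$, which improves our bound on $P$. Indeed, every factor of
\[
eP=\prod_l\frac{e^{v_l^2}}{\sqrt{1+2v_l^2}}
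\]
is at least $1$. Keeping only the factors $l=i,j$ and applying the AM--GM inequality to their denominators,
\[
eP\ge\frac{e^\rho}{1+\rho}\ge\frac{e^{0.22}}{1.22}>1.02 .
\]
So $48P>17.65\cdot1.02>18$, and \eqref{eq:final} gives $24.5\ge19.16\lambda-3.29t$. Hence $\lambda\le1.279+0.172t$. As $t\le1/2$, it follows that
\[
0<\lambda^2-1\le0.636+0.455t .
\]
Squaring and comparing with \eqref{eq:heavy}, we obtain
\[
0.151-1.413t+3.5t^2\le0 .
\]
This is impossible, since $1.413^2<2<4\cdot0.151\cdot3.5$.

Both subcases are contradictory, so $\E|f|>1/2$. This completes the induction and proves Theorem~\ref{thm:main}, as well as the inequality in Theorem~\ref{thm:var}. \qed

\section{Equality cases and vector coefficients}\label{sec:eq}

\subsection{Equality in Theorem~\ref{thm:var}}

Each product $(\xi_1\pm\xi_2)(\xi_3\pm\xi_4)$ has first absolute moment $1$ and variance $4$, so it attains equality.

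Conversely, let $f$ be a quadratic with $\Var(f)=1$ and $\E|f|=1/2$. By Section~\ref{sec:small}, some influence, say $I_1$, is at least $1/2$. Write $f=\eps_1\ell+g$ as in Observation~\ref{obs:row}. Then
\[
\frac12=\E\max(|\ell|,|g|)\ge\E|\ell|\ge\sqrt{I_1/2}\ge\frac12 .
\]
So $I_1=1/2$, $|g|\le|\ell|$ everywhere, and $\ell$ attains equality in \eqref{eq:szarek}. After relabelling and changing signs, $\ell=(\eps_2+\eps_3)/2$. Since $\Var(g)=1/2=\E\ell^2$, we must have $c=\E g=0$ and $|g|=|\ell|$.

In particular, substituting $\eps_3=-\eps_2$ turns $g$ into the zero polynomial. Comparing coefficients shows that $a_{23}=c=0$ and that $g=\ell\ell'$, where $\ell'$ is a linear form in $\eps_4,\dots,\eps_n$. Then $|\ell'|=1$ everywhere, so $\ell'=\pm\eps_l$ for a single $l\ge4$. Thus $f=\frac12(\eps_1\pm\eps_l)(\eps_2+\eps_3)$. The reduction in Section~\ref{sec:def} gives the stated list for general polynomials. \qed

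\subsection{Proof of Theorem~\ref{thm:vector}}

We may assume that the coefficients lie in $L_1(\Omega)$. For $\omega\in\Omega$, let $Q_\omega$ be the real chaos with coefficients $a_{ij}(\omega)$. Minkowski's inequality and Theorem~\ref{thm:main} give
\[
\|Q\|_2=\Big\|\int|Q_\omega|\,d\omega\Big\|_2\le\int\|Q_\omega\|_2\,d\omega\le2\int\|Q_\omega\|_1\,d\omega=2\|Q\|_1 .
\]
For $Q\ne0$, the function $u\mapsto\log\|Q\|_{1/u}$ is convex on $(0,\infty)$ by H\"older's inequality. We have just shown that its chord over $[1/2,1]$ has slope at least $-\log4$. If $p<q$, the same then holds for the chord over $[1/q,1/p]$, because $1/q\ge1/2$ and $1/p\ge1$. This is the required inequality. It is sharp since $|(\eps_1+\eps_2)(\eps_3+\eps_4)|$ is a multiple of the indicator of an event of probability $1/4$. \qed

\section{Toward arbitrary normed spaces}\label{sec:normed}

Lemma~\ref{lem:pair} relies on the exact formula for the variance after a merge, which is not available for a general norm. The spectral part of the argument does survive, through the pointwise inequality used in \cite{KLO,Ol}. It gives about half of the constant $e^2$ supplied by hypercontractivity.

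\begin{proposition}\label{prop:normed}
Every Rademacher chaos of order two with coefficients in a normed space satisfies $\|Q\|_2\le\sqrt{8+4\sqrt2}\,\|Q\|_1\le3.7\|Q\|_1$.
\end{proposition}

\begin{proof}
Let $w=\|Q\|$ and normalize $\E w=1$. At a given point of the cube, choose a real linear functional $\psi$ of norm one with $\psi(Q)=w$. At that point $\psi(Q^{(i)})\le w^{(i)}$ for all $i$, so $Lw\le\psi(LQ)=2w$. Hence $2w-Lw\ge0$ everywhere.

Let $R=\frac12\eps^TB\eps$ be the second Fourier level of $w$, with $B$ symmetric and zero on the diagonal, and put $W=\E R^2=\frac12\tr B^2$. Write $R^2=W+R_2+R_4$, where $R_2$ and $R_4$ are its parts on levels two and four. Then
\[
0\le\E[(2w-Lw)R^2]=2W-2\E[wR_4],\qquad \E[wR_2]=\E R^3=\tr B^3\le(2W)^{3/2}.
\]
By the Cauchy--Schwarz inequality,
\[
W^2=(\E[wR])^2\le\E[wR^2]\le2W+(2W)^{3/2},
\]
so $\sqrt W\le2+\sqrt2$. Finally $\E[w\,Lw]\le2\E w^2$, and \eqref{eq:gap} gives $\E w^2\le2+W\le8+4\sqrt2$.
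\end{proof}

\section{Rademacher sums in high dimension}\label{sec:dim}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
The lower bound is Veraar's deduction from \eqref{eq:pel}. Put $Q=|X|^2-\E|X|^2$. If $Q=0$, both probabilities equal $1$. Otherwise let $p=\Pr[Q>0]$. Theorem~\ref{thm:main} and $\E Q=0$ give
\[
\frac14\|Q\|_2\le\frac12\E|Q|=\E\big[Q(\mathbf 1_{\{Q>0\}}-p)\big]\le\|Q\|_2\sqrt{p(1-p)} .
\]
So both $p$ and $1-p$ are at least $(2-\sqrt3)/4$.

For the upper bound we use nine signs. Set
\begin{align*}
S&=\eps_1+\eps_2+\eps_3+\eps_4, & U&=\eps_5+\eps_6+\eps_7+\eps_8+\eps_9,\\
H&=\eps_1+\eps_2+\eps_3-\eps_4, & V&=\eps_5+\eps_6+\eps_7+\eps_8-4\eps_9,
\end{align*}
and, for a large constant $M$, let
\[
Q=M^2(S^2-4)+MHV+\frac54H^2-U^2 .
\]
This is a quadratic with mean zero, hence a chaos. It is positive when $|S|=4$, an event of probability $1/8$, and negative when $S=0$.

When $|S|=2$, either $H=0$ or $|H|=4$. In the first case $Q=-U^2<0$. The second case has probability $1/8$. Within it, $Q$ has the sign of $HV$ unless $V=0$. The event $V=0$ has probability $1/16$ and forces $U^2=25$, so that $Q=-5$. Altogether,
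\[
\Pr[Q\ge0]=\frac18+\frac18\cdot\frac{15}{16}\cdot\frac12=\frac{47}{256}.
\]

Let $A$ be the matrix of $Q$. Adding a suitable multiple of the identity makes $A$ positive semidefinite and singular, and so the Gram matrix of nine vectors in $\R^8$. Their Rademacher sum has $|X|^2-\E|X|^2=2Q$, which gives $O_8\le47/256$. The same construction with $-A$ gives $T_8\le47/256$. Both constants are non-increasing in $d$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Two extensions of Theorem~\ref{thm:main} remain open. One is Pe\l czy\'nski's conjecture for general normed spaces, where the best constant now lies between $2$ and $3.7$. The other is the expected bound $\|Q\|_2\le2^{k/2}\|Q\|_1$ for real homogeneous chaos of order $k\ge3$; see \cite{IT}. Homogeneity matters there, since the bound fails for general polynomials of large degree $k$; see \cite{IX}. Our approach would need control of the higher Fourier levels of $|Q|$, beginning with level four when $k=3$.

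In degree two, we do not know whether $\Var(f)$ can be replaced by $\E f^2$ in Theorem~\ref{thm:var}. If it can, then $(1+\eps_1)(1+\eps_2)$ is a further extremizer.

Lastly, the Gram matrix construction in Section~\ref{sec:dim} shows that $\inf_dT_d$ and $\inf_dO_d$ both equal the infimum of $\Pr[Q\ge0]$ over real chaoses of order two. It would be interesting to know whether this number is smaller than $47/256$.

\end{document}
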